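\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbf{E}}

\title{Improving the Lower Bound for CNF Encodings of Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CNF encoding of parity is a formula over $n$ inputs and any number of auxiliary variables that can be satisfied exactly for the inputs of odd weight. The textbook encoding has $4n-8$ clauses. By counting the auxiliary variables that take the same value in all solutions once a few inputs are fixed, we improve the lower bound from $3n-9$ by Emdin, Kulikov, Mihajlin and Slezkin~\cite{ekms} to $3.5n-7$. This closes half of the gap; whether $4n-8$ is optimal remains open. For encodings with at most $s\le n/2-1$ auxiliary variables, we show that the minimum number of clauses is $\Theta\big((s+1)2^{n/(s+1)}\big)$. The previous lower bound was smaller by a factor of $n$.
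\end{abstract}

\section{Introduction}

A CNF formula for $x_1\oplus\dots\oplus x_n=1$ needs $2^{n-1}$ clauses, since each clause has to mention every variable. Auxiliary variables make the task much easier. Following Tseitin~\cite{tseitin}, for $n\ge4$ we write
\[
x_1\oplus x_2=y_1,\qquad y_1\oplus x_3=y_2,\qquad\dots,\qquad y_{n-3}\oplus x_{n-1}\oplus x_n=1.
\]
These are $n-2$ equations of three variables each, and every equation takes four clauses. This is the usual way to hand a parity constraint to a SAT solver, and it is natural to ask whether fewer than $4n-8$ clauses suffice.

Call a CNF formula $F(x,y)$ an \emph{encoding of parity} if $F(x,\cdot)$ is satisfiable exactly when $x\in\{0,1\}^n$ has odd weight. Let $m(n)$ be the smallest number of clauses in such a formula, and let $m(n,s)$ be the same minimum when there are at most $s$ auxiliary variables. In 2022, Emdin, Kulikov, Mihajlin and Slezkin~\cite{ekms} proved that $m(n)\ge 3n-9$, by showing that one can always fix one or two inputs and save three clauses per input. For limited nondeterminism they used the Satisfiability Coding Lemma of Paturi, Pudl\'ak and Zane~\cite{ppz} and obtained
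\begin{equation}\label{eq-old}
\Omega\Big(\frac{s+1}{n}\,2^{n/(s+1)}\Big)\;\le\; m(n,s)\;\le\;4(s+1)\,2^{n/(s+1)}
\end{equation}
in the range $s\le n/2-1$ that concerns us. We are not aware of any later improvement of either lower bound.

\paragraph{Related models.}
Ku\v{c}era, Savick\'y and Vorel~\cite{ksv} proved nearly tight bounds for encodings of the at-most-one constraint. Morizumi~\cite{morizumi} showed that nondeterminism does not help for parity in circuits over the basis $U_2$. Very recently, Krapivin, Przybocki and Subercaseaux~\cite{kps} studied the encoding complexity of general Boolean functions. They showed that, whenever it is at least two, it equals the minimum number of wires entering $\wedge$-gates in a nondeterministic De Morgan circuit. Our bound on $m(n)$ therefore also holds for that measure.

\subsection{Our Contribution}

We begin with a gluing argument. It lets us work with large $n$ only, without losing an additive term.

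\begin{theorem}\label{t-glue}
The limit $\gamma:=\lim_{n\to\infty}m(n)/n$ exists, and $m(n)\ge\gamma\,(n-2)$ for all $n\ge3$.
\end{theorem}

\begin{proof}
Take optimal encodings with $r+2$ and $r'+2$ inputs on disjoint sets of variables. Identify one input of the first with one input of the second, and declare this variable auxiliary. The union of the two formulas is satisfiable exactly when the remaining $r+r'+2$ inputs have even weight. Negating one input turns it into an encoding of parity. Hence $r\mapsto m(r+2)$ is subadditive, and by Fekete's lemma $m(r+2)/r$ converges to its infimum.
\end{proof}

Our main results are the following.

\begin{theorem}\label{t-main}
For all $n\ge3$ we have $m(n)\ge\frac72(n-2)$.
\end{theorem}

\begin{theorem}\label{t-tradeoff}
For all integers $n$ and $s$ with $0\le s\le n/2-1$ we have
\[
m(n,s)\ge\tfrac12\,(s+1)\,2^{n/(s+1)}.
\]
\end{theorem}

Together with~(\ref{eq-old}), Theorem~\ref{t-tradeoff} determines $m(n,s)$ within a factor of $8$. Theorem~\ref{t-main} does not reach the upper bound: it leaves $3.5\le\gamma\le4$.

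The proof of Theorem~\ref{t-main} is a case distinction. Suppose that fixing a few inputs makes some auxiliary variables \emph{critical}, meaning that each has the same value in all remaining solutions. Such variables can be set at no cost, and Lemma~\ref{l-single} shows that this removes many clauses. If no reduction of this kind is good enough, then the occurrences of the inputs are so constrained that a direct count gives $4n$ clauses.

Several ingredients come from earlier work. From~\cite{ekms} we take the elimination of inputs, the removal of rare auxiliary variables by resolution, and the fact that a literal with a single occurrence fixes the other variables of its clause. The term \emph{critical variable} is used as in Hertli, Moser and Scheder~\cite{hms}. As in that paper and in~\cite{ppsz}, we obtain further clauses by flipping sets of variables that cannot be flipped in any solution. Theorem~\ref{t-tradeoff} follows the proof in~\cite{ekms}, with an averaging argument in place of a threshold.

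\subsection{Notation}

A \emph{clause} is a set of literals over distinct variables. A \emph{formula} $G$ is a finite multiset of clauses, and $|G|$ is its number of clauses. A \emph{solution} is a satisfying assignment. For a literal $\ell$ with complement $\bar\ell$, the formula $G^{[\ell\mapsto1]}$ arises by deleting the clauses that contain $\ell$ and deleting $\bar\ell$ from the others.

An \emph{encoding of order $r$} is a formula with $r\ge1$ designated \emph{inputs} such that the projection of its solutions to the inputs is either the set of all odd vectors or the set of all even vectors. All other variables are \emph{auxiliary}. Negating one input exchanges the two cases, so every encoding of order $r$ has at least $m(r)$ clauses.

An input literal that occurs in exactly $d$ clauses is a \emph{$d$-literal}. A clause is \emph{shared} if it contains at least two input literals. A clause is \emph{critical} for $\ell$ under an assignment if $\ell$ is its only true literal.

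\section{Proof of the Main Theorems}

\paragraph{Critical clauses.}
Flipping one input of a solution changes the parity, so it violates some clause. The same happens if we flip a critical variable. For inputs this gives the following.

\begin{observation}\label{o-basic}
Let $G$ be an encoding of order $r\ge3$ and let $\ell$ be an input literal.
\begin{enumerate}
\item Every assignment to at most $r-1$ inputs extends to a solution.
\item Under every solution with $\ell=1$, some clause is critical for $\ell$. In particular, $\ell$ occurs in $G$.
\item If $\ell$ is a $1$-literal, then its clause is $\{\ell\}\cup A$ for a nonempty set $A$ of auxiliary literals. All literals of $A$ are false in every solution with $\ell=1$.
\end{enumerate}
\end{observation}

For point 3, note that the only clause of $\ell$ is critical under every solution with $\ell=1$. By point 1, it contains no other input literal and is not a unit clause.

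\paragraph{Simplification.}
Fixing an input of an encoding of order $r\ge2$ gives an encoding of order $r-1$. The following operations preserve both the property of being an encoding and the order.
\begin{itemize}
\item Set a critical auxiliary variable to its value.
\item \emph{Substitution.} If an auxiliary literal equals an input literal in all solutions, replace the former by the latter and delete the resulting tautologies.
\item \emph{Elimination.} Replace the clauses containing an auxiliary variable by their non-tautological resolvents on that variable. If the variable occurs and one of its two literals occurs at most once, this saves at least one clause.
\item Delete a clause that contains another clause, or replace a clause by a subclause that the formula implies.
\end{itemize}

\paragraph{The excess.}
To prove Theorem~\ref{t-main}, assume that $\gamma<7/2$, and fix a real number $c$ with $\max\{3,\gamma\}<c<7/2$. Then $m(r)-cr$ tends to $-\infty$. So we can choose $n\ge10$ such that
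\[
m(n)<cn\qquad\text{and}\qquad m(n)-cn\le m(r)-cr\quad\text{for all }1\le r\le n.
\]
Let $F$ be an encoding of order $n$ with $m(n)$ clauses. We keep $c$, $n$ and $F$ fixed, except in the proof of Theorem~\ref{t-tradeoff}. The \emph{excess} of an encoding $G$ of order $r\le n$ is
\[
e(G):=(|G|-cr)-(|F|-cn).
\]
We have $e(F)=0$ and $e(G)\ge0$. If fixing $t$ inputs and simplifying turns $G$ into an encoding $G'$ with at least $g$ fewer clauses, then
\begin{equation}\label{eq-gain}
0\le e(G')\le e(G)+ct-g.
\end{equation}
In Section~\ref{s-structure} we use~(\ref{eq-gain}) to prove that $F$ has a very restricted form.

\begin{lemma}\label{l-structure}
The formula $F$ has the following properties.
\begin{enumerate}
\item Every input literal is a $2$-literal or a $3$-literal.
\item No $2$-literal occurs in a shared clause.
\item Let $C$ and $C'$ be different clauses containing an input literal $\ell$. If $u\in C\setminus\{\ell\}$ and $v\in C'\setminus\{\ell\}$ are input literals, then $v=\bar u$.
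\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let every clause of $F$ that contains input literals distribute one unit equally among them. We claim that every input literal $\ell$ receives at least two units.

By point 3 of Lemma~\ref{l-structure}, $\ell$ lies in at most two shared clauses, since three literals cannot be pairwise complementary. If it lies in at most one, then by points 1 and 2 it lies in at least two clauses that are not shared, and receives two units from them. If it lies in two shared clauses, then it is a $3$-literal, and by point 3 each of the two has exactly two input literals. Then $\ell$ receives $1+\frac12+\frac12$ units.

There are $2n$ input literals, so $|F|\ge4n$. This contradicts $|F|<cn$. Hence $\gamma\ge7/2$, and Theorem~\ref{t-glue} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-tradeoff}]
Let $G$ be an encoding of parity with $n$ inputs and at most $s$ auxiliary variables. For every $x$ of odd weight, fix a solution $(x,y(x))$. For every $i\le n$, fix a clause $C(x,i)$ that is critical for the true literal of $x_i$ under this solution. Let $j(x,i)$ be its number of input literals, and put $w(x):=\sum_i1/j(x,i)$.

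We first recall the argument of~\cite{ppz}. Fix an assignment $y$ to the auxiliary variables and process the inputs in uniformly random order. If the current input occurs in a unit clause, set it so as to satisfy such a clause, and otherwise toss a coin. Let $y(x)=y$. As long as the process agrees with $x$, no coin is needed for $x_i$ if it comes last among the inputs of $C(x,i)$. The expected number of such $i$ is $w(x)$, so by Jensen's inequality the process outputs $x$ with probability at least $2^{w(x)-n}$. Summing over $x$ and $y$ gives $\sum_x2^{w(x)}\le2^{n+s}$. For $x$ uniformly distributed among the $2^{n-1}$ odd vectors, we conclude that
\begin{equation}\label{eq-weight}
\E[w(x)]\le\log_2\E\big[2^{w(x)}\big]\le s+1.
\end{equation}

Next, consider a clause $C$ with $j\ge1$ input literals. There are at most $j2^{n-j}$ pairs $(x,i)$ with $C(x,i)=C$, because $i$ determines the values of these $j$ inputs. So the expected number of $i$ with $C(x,i)=C$ is at most $2j2^{-j}$. With $h(z):=z2^{1/z}$, summing over all clauses gives
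\[
|G|\;\ge\;\frac12\,\E\Big[\sum_{i=1}^n h\big(1/j(x,i)\big)\Big].
\]
The function $h$ is convex on $(0,\infty)$ and decreasing on $(0,\ln2]$. By~(\ref{eq-weight}), the average of $1/j(x,i)$ over $x$ and $i$ is at most $(s+1)/n\le1/2<\ln2$. Therefore $|G|\ge\frac n2\,h\big(\frac{s+1}{n}\big)=\frac12(s+1)2^{n/(s+1)}$.
\end{proof}

\section{Proof of Lemma~\ref{l-structure}}\label{s-structure}

We will repeatedly use the following four inequalities, each of which is equivalent to $c<7/2$:
\begin{equation}\label{eq-c}
c-3<4-c,\qquad c-2<5-c,\qquad 2c-6<1,\qquad 2c-5<2.
\end{equation}

\subsection{Critical Variables}

A literal with a single occurrence makes auxiliary variables critical. The more of them there are, the larger the excess.

\begin{lemma}\label{l-single}
Let $G$ be an encoding of order between $n-2$ and $n$ with a $1$-literal $\ell$. Let $k$ be the number of critical auxiliary variables of $G^{[\ell\mapsto1]}$. Then $e(G)\ge1$. If $k\ge2$, then $e(G)\ge5-c$. If $k\ge3$, then $e(G)\ge2$.
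\end{lemma}

\begin{proof}
Call an auxiliary literal \emph{forced} if it is true in every solution with $\ell=1$. There are $k$ forced literals. Let $\{\ell\}\cup A$ be the clause of $\ell$. By Observation~\ref{o-basic}, the complements of the literals in $A$ are forced. Thus $k\ge1$, and this clause contains no forced literal. We distinguish three cases.

\medskip\noindent\emph{Case 1: $k=1$.} Then $A=\{a\}$, and $a=\bar\ell$ in all solutions. Substitution turns $\{\ell,a\}$ into a tautology, so $e(G)\ge1$.

\medskip\noindent\emph{Case 2: $k\ge2$, and every forced literal occurs at least twice.} Let $R$ be the set of clauses that contain a forced literal. We show that $|R|\ge k+2$.

Let $Z$ consist of the variable of $\ell$ and the variables of the forced literals. Since no input of $G^{[\ell\mapsto1]}$ is critical, every variable outside $Z$ takes both values among the solutions with $\ell=1$. Call a clause \emph{inner} if all its variables lie in $Z$. Call it \emph{private} to $z$ if $z$ is its only forced literal.

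Under every solution with $\ell=1$, each forced literal $z$ has a critical clause, and this clause is private to $z$. If $z$ has only one private clause, then that clause is critical under all these solutions. Its other literals are then always false, so it is inner.

If every forced literal has at least two private clauses, then $|R|\ge2k\ge k+2$. If some but not all forced literals have exactly one, then there are at least $k+1$ private clauses. A forced literal with exactly one private clause occurs in a further clause, which is private to no literal, so again $|R|\ge k+2$.

Finally, suppose that every forced literal has exactly one private clause. These $k$ clauses are inner, and it suffices to find two clauses in $R$ that are not. Fix a solution $\beta$ with $\ell=0$. For a solution $\alpha$ with $\ell=1$, let $\alpha'$ agree with $\beta$ on $Z$ and with $\alpha$ elsewhere. Exactly one input has changed, so $\alpha'$ violates a clause $C_\alpha$. This clause is not inner, because $\beta$ is a solution. Its literals outside $Z$ are false under $\alpha$, so it contains $\ell$ or a forced literal. As the clause of $\ell$ is inner, we get $C_\alpha\in R$. If $C_\alpha$ were the same clause for all $\alpha$, it would have a literal outside $Z$ that is false in all solutions with $\ell=1$, which is impossible. This proves $|R|\ge k+2$.

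Setting $\ell$ and all forced literals to $1$ removes the clauses of $R$ and the clause of $\ell$. By~(\ref{eq-gain}), $e(G)\ge k+3-c$. This is at least $5-c>1$, and it is greater than $2$ if $k\ge3$.

\medskip\noindent\emph{Case 3: $k\ge2$, and some forced literal $z$ occurs at most once.} Since $z$ has a critical clause, it occurs in exactly one clause $E$, and $\ell\notin E$. Eliminating the variable of $z$ gives an encoding $G'$ of the same order with fewer clauses, so $e(G)\ge e(G')+1\ge1$.

This completes the proof of the first statement of the lemma in all cases. Now $G'$ arises by deleting $E$ and replacing each clause containing $\bar z$ by at most one resolvent with $E$. So $\ell$ occurs at most once in $G'$, and by Observation~\ref{o-basic} it is a $1$-literal of $G'$. The first statement gives $e(G')\ge1$. Hence $e(G)\ge2>5-c$.
\end{proof}

\begin{lemma}\label{l-binary}
Let $G$ be an encoding of order $n-1$ or $n$ that contains a clause $\{\ell,a\}$, where $\ell$ is an input literal and $a$ is auxiliary. Then $e(G)\ge4-c$.
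\end{lemma}

\begin{proof}
As $4-c<1$, we may assume that $e(G)<1$. Delete $\bar\ell$ from every clause that contains both $\bar\ell$ and $a$. The shortened clause is the resolvent of the old one with $\{\ell,a\}$, so neither the solutions nor the excess change.

Now $\bar\ell$ occurs at least twice by Lemma~\ref{l-single}. The literal $a$ occurs at least twice, since otherwise elimination would save a clause. No clause contains both. After setting $\ell=0$, the variable of $a$ is critical with $a=1$. Setting it as well removes at least four clauses in total, and~(\ref{eq-gain}) gives the claim.
\end{proof}

Point 1 of Lemma~\ref{l-structure} follows at once. Every input literal occurs in $F$, and $F$ has no $1$-literal because $e(F)=0$. Setting a literal with four or more occurrences to $1$ would give an encoding of excess at most $c-4<0$.

\subsection{Literals with Two Occurrences}

We prove point 2. Suppose that a $2$-literal $\ell$ lies in a clause $C$ together with another input literal $v$. Then $\ell$ is a $1$-literal of $F^{[v\mapsto1]}$. If $v$ were a $3$-literal, this formula would have excess $c-3<1$, contradicting Lemma~\ref{l-single}. So $v$ is a $2$-literal, and
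\begin{equation}\label{eq-two}
e\big(F^{[v\mapsto1]}\big)=c-2.
\end{equation}

Let $D$ be the other clause of $\ell$, and let $D'$ be the other clause of $v$. Apply Observation~\ref{o-basic} to $F^{[v\mapsto1]}$ and to $F^{[\ell\mapsto1]}$. It shows that $D$ consists of $\ell$, a nonempty set $A$ of auxiliary literals, and possibly $\bar v$. Likewise, $D'$ consists of $v$, a nonempty set $B$ of auxiliary literals, and possibly $\bar\ell$. All literals of $A\cup B$ are false in every solution with $\ell=v=1$.

If $|A\cup B|\ge2$, then Lemma~\ref{l-single} gives $e(F^{[v\mapsto1]})\ge5-c$, which contradicts~(\ref{eq-two}) and~(\ref{eq-c}). So $A=B=\{a\}$. By Lemma~\ref{l-binary}, $F$ contains neither $\{\ell,a\}$ nor $\{v,a\}$. Therefore
\[
D=\{\ell,\bar v,a\},\qquad D'=\{v,\bar\ell,a\}.
\]

Now the $2$-literal $v$ lies in $D'$ together with $\bar\ell$, and we can repeat the argument for this pair. It shows that $\bar\ell$ is a $2$-literal whose other clause is $\{\bar\ell,\bar v,a'\}$ for some auxiliary literal $a'$. In $F^{[v\mapsto1]}$, both $\ell$ and $\bar\ell$ are thus $1$-literals, with clauses $\{\ell,a\}$ and $\{\bar\ell,a'\}$. All solutions of this formula satisfy $a=\bar\ell$ and $a'=\ell$. Substitution removes both clauses; if $a'=\bar a$, a single substitution does so. Hence the excess is at least $2$, contradicting~(\ref{eq-two}).

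\subsection{Literals with Three Occurrences}

It remains to prove point 3. Call two input literals \emph{adjacent} if they lie in a common clause of $F$. By points 1 and 2, adjacent literals are $3$-literals.

\begin{lemma}\label{l-wedge}
Two different input literals have at most one common clause. If $u$ and $v$ are adjacent to $\ell$ through different clauses and $v\ne\bar u$, then $u$ and $v$ are adjacent.
\end{lemma}

\begin{proof}
If $\ell$ and $u$ had two common clauses, then $\ell$ would occur at most once in $F^{[u\mapsto1]}$, which has excess $c-3<1$. This contradicts Observation~\ref{o-basic} or Lemma~\ref{l-single}.

In the second statement we thus have $u\ne v$, so $u$ and $v$ are over different variables. If they are not adjacent, setting both to $1$ removes six clauses. The result has excess $2c-6<1$ and contains the $1$-literal $\ell$, again a contradiction.
\end{proof}

\paragraph{Triangles.}
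A \emph{triangle} consists of three input literals $u,v,w$, its \emph{vertices}, that are pairwise adjacent through three different clauses $C_{uv}$, $C_{uw}$ and $C_{vw}$. By Lemma~\ref{l-wedge}, any violation of point 3 yields a triangle. We show that there is none.

Each vertex of a triangle has exactly one further clause, its \emph{third clause}. We denote these by $D_u$, $D_v$ and $D_w$. The following statements hold for every triangle and every naming of its vertices.

\begin{enumerate}
\item[(a)] \emph{The clause $D_u$ consists of $u$, a nonempty set $A_u$ of auxiliary literals, and a subset of $\{\bar v,\bar w\}$. Moreover, $|A_u\cup A_v\cup A_w|\le2$.}

Setting $v=w=1$ removes five clauses and leaves an encoding of excess $2c-5<2$ in which $u$ is a $1$-literal. Observation~\ref{o-basic} gives the form of $D_u$. By symmetry, all literals of $A_u\cup A_v\cup A_w$ are false in every solution with $u=v=w=1$. By the last part of Lemma~\ref{l-single}, there are at most two of them.

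\item[(b)] \emph{If $D_u$ contains at most one of $\bar v$ and $\bar w$, then $A_u=A_u\cup A_v\cup A_w$.}

Otherwise $A_u=\{a\}$ by~(a). Say that $\bar w\notin D_u$. Then $F^{[v\mapsto1]}$ contains the clause $\{u,a\}$ and has excess $c-3<4-c$. This contradicts Lemma~\ref{l-binary}.

\item[(c)] \emph{If $\bar v\in D_u$, then $\bar v\in D_w$. In that case $u,\bar v,w$ form a triangle, in which the third clauses of $u$ and $w$ are $C_{uv}$ and $C_{vw}$.}

The literals $\bar v$ and $w$ are adjacent to $u$ through $D_u$ and $C_{uw}$, so they are adjacent by Lemma~\ref{l-wedge}. Their common clause is not $C_{vw}$, which contains $v$. It is not $C_{uw}$ either, since $u$ and $\bar v$ already have the common clause $D_u$. So it is $D_w$, and the new triangle has the clauses $D_u$, $D_w$ and $C_{uw}$.
\end{enumerate}

Call a vertex \emph{marked} if its complement occurs in the third clause of another vertex. By~(c), it then occurs in the third clauses of both other vertices.

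\begin{lemma}\label{l-marked}
Every triangle has at least two marked vertices.
\end{lemma}

\begin{proof}
Suppose that $u$ and $w$ are not marked. By~(b), we have $A_u=A_w=:A$. Set $u=0$ and $v=1$. This removes at least five clauses: if $\bar u$ and $v$ are not adjacent, they have at least $2+3$ clauses, and otherwise they are $3$-literals with exactly one common clause.

The clause $D_u$ becomes $A$, and $D_w$ becomes $\{w\}\cup A$, so we may delete the latter. The resulting encoding has excess at most $2c-6<1$. The literal $w$ occurs in it only in what remains of $C_{uw}$. This contradicts Lemma~\ref{l-single}.
\end{proof}

Now suppose that a triangle $u,v,w$ exists, and let $v$ and $w$ be marked. Then $\bar v,\bar w\in D_u$. Consider the triangle $u,\bar v,w$ given by~(c). In it, the third clauses of $u$ and $w$ are $C_{uv}$ and $C_{vw}$.

Since $u$ and $\bar w$ already have the common clause $D_u$, we have $\bar w\notin C_{uv}$. So $w$ is not marked in the new triangle. By Lemma~\ref{l-marked}, $u$ is marked in it, which means that $\bar u\in C_{vw}$. Applying~(a) and~(b) to the new triangle gives
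\[
C_{vw}=\{\bar u,v,w\}\cup Q\qquad\text{and}\qquad Q\subseteq C_{uv}
\]
for a nonempty set $Q$ of auxiliary literals. The same argument with $v$ and $w$ exchanged gives $Q\subseteq C_{uw}$.

Take a solution with $u=1$ and $v=w=0$. It satisfies $C_{vw}$, so some literal of $Q$ is true. Hence neither $C_{uv}$ nor $C_{uw}$ is critical for $u$. The clause $D_u$ is not critical for $u$ either, as it contains the true literal $\bar v$. This contradicts Observation~\ref{o-basic}. So $F$ has no triangle, and Lemma~\ref{l-structure} is proved.

\section{Conclusion}

We have shown that parity needs at least $3.5n-7$ clauses with any number of auxiliary variables. We have also determined the number of clauses up to a constant factor when there are at most $n/2-1$ auxiliary variables.

We do not know whether $m(n)=4n-8$. By Theorem~\ref{t-glue}, a lower bound of $4n-o(n)$ would imply this for all $n\ge3$, while a single encoding with $4n-9$ clauses would give $\gamma<4$. Our final count already yields $4n$, so the whole loss lies in the reductions of Section~\ref{s-structure}. Several of them save only seven clauses for two inputs. Each of these leaves behind clauses that contained the complements of the fixed literals, and crediting such clauses might be a way to go further.

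\begin{thebibliography}{9}

\bibitem{ekms}
G.~Emdin, A.~S. Kulikov, I.~Mihajlin, and N.~Slezkin.
\newblock CNF encodings of parity.
\newblock In \emph{MFCS 2022}. arXiv:2203.01082.

\bibitem{hms}
T.~Hertli, R.~A. Moser, and D.~Scheder.
\newblock Improving PPSZ for 3-SAT using critical variables.
\newblock In \emph{STACS 2011}. arXiv:1009.4830.

\bibitem{kps}
A.~Krapivin, B.~Przybocki, and B.~Subercaseaux.
\newblock The CNF encoding complexity of Boolean functions.
\newblock arXiv:2611.05614, 2026.

\bibitem{ksv}
P.~Ku\v{c}era, P.~Savick\'y, and V.~Vorel.
\newblock A lower bound on CNF encodings of the at-most-one constraint.
\newblock \emph{Theoret. Comput. Sci.}, 762:51--73, 2019.

\bibitem{morizumi}
H.~Morizumi.
\newblock Lower bounds for the size of nondeterministic circuits.
\newblock In \emph{COCOON 2015}.

\bibitem{ppsz}
R.~Paturi, P.~Pudl\'ak, M.~E. Saks, and F.~Zane.
\newblock An improved exponential-time algorithm for $k$-SAT.
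\newblock \emph{J. ACM}, 52(3):337--364, 2005.

\bibitem{ppz}
R.~Paturi, P.~Pudl\'ak, and F.~Zane.
\newblock Satisfiability coding lemma.
\newblock \emph{Chicago J. Theoret. Comput. Sci.}, Article 11, 1999.

\bibitem{tseitin}
G.~S. Tseitin.
\newblock On the complexity of derivation in propositional calculus.
\newblock In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}, 1968.

\end{thebibliography}

\end{document}
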